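# Sharp Rates of Convergence for Quickselect under Yaroslavskiy's Dual-Pivoting Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wild, Nebel and Mahmoud proved that the number of comparisons of Quickselect under Yaroslavskiy's algorithm, divided by $n$, converges in distribution for random and for extremal ranks. We refine this to an expansion of the distribution function with remainder $O(1/n)$, uniformly over *all* ranks. The order of the remainder is optimal. For a random rank, the Kolmogorov distance to the limit is $\frac{37}{5}\|f\|_\infty\frac{\ln n}{n}+O(\frac1n)$, where $f$ is the limit density. We also prove a local limit theorem, and we show that classic Quickselect makes fewer comparisons on average for every rank and every $n\ge3$.

**AMS subject classifications:** Primary: 60C05; secondary: 60F05, 68P10.

## 1. Dual-Pivot Quickselect, What Is Missing?

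Yaroslavskiy's partitioning method saves comparisons in Quicksort. Wild, Nebel and Mahmoud [20] showed that this saving disappears in Quickselect. Their main theorem says that the cost $C_n$ of selecting a uniformly random rank satisfies $C_n/n\to C^*$ in distribution and in second moments, where $C^*$ is a perpetuity. A companion theorem treats the minimum.

These theorems give no bound on the error made by using the limit at a finite size. They also say nothing about a prescribed interior rank, such as the median. We settle both points.

## 2. Quickselect and Its Limit Laws

The later work on dual-pivot selection that we know of concerns averages. Krenn [13] analyzed comparison-optimal partitioning. Martínez, Nebel and Wild [14] found the leading term of the mean under Yaroslavskiy's algorithm at a fixed quantile.

More is known for one pivot. Grübel and Rösler [10] described the limit at every quantile by nested random intervals, and Ischebeck and Neininger [12] found the pathwise fluctuations around it, which have order $n^{-1/2}$. Small ranks lead to the Dickman law [11], for which sharp approximation rates are available [2, 9]. For random ranks and interior quantiles, the best Kolmogorov bounds known to us have order $n^{-1/2+o(1)}$; see Dadoun and Neininger [5] for exchanges and Fill and Hung [6] for comparisons. Fill and Janson [8] obtain the same order for Quicksort.

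Those bounds come from couplings, which pay for the full fluctuation of order $n^{-1/2}$. We show that in our setting this fluctuation changes the distribution function only by its square. We borrow the intervals of [10] and, from Fill and Janson [7], the use of van der Corput's lemma to bootstrap the decay of a characteristic function. Our passage to a local limit theorem follows the smoothing principle of [4, 17].

## 3. Dual Pivoting and Randomness Preservation

We study Algorithms 1 and 2 of [20] on a random permutation of $n$ distinct keys. One comparison orders the two pivots. The other keys are then classified, one at a time, as small, medium or large. Viewed as a classification strategy in the sense of [1], the code acts as follows.

- A key is compared with the larger pivot first exactly when the previously classified key was large.
- A second comparison is made when the first does not determine the class.
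- Two extra comparisons occur when the last classified key is large.

The search stops if a pivot has the sought rank. Otherwise it continues in the class containing that rank.

Given the pivot ranks, the sequence of classes is a uniformly random arrangement. Moreover, the subarrays are in random order, independently of that sequence. The cost $T_n$ of one round is at most $2n$, and $\mathbf E T_n=\frac{19}{12}(n+1)-3$ for $n\ge3$ [20].

## 4. Main Results

Let $C_n^{(r)}$ be the number of comparisons used to select rank $r$ among $n\ge2$ keys. Put
$$\alpha=\frac{r-1}{n-1},\qquad \lambda_{n,r}=2\ln n+\frac{27}{5}\ln\min\{r,\,n+1-r\},$$
and let $h(\alpha)=-\alpha\ln\alpha-(1-\alpha)\ln(1-\alpha)$.

To define the limits, start from $[0,1]$. In round $j=0,1,\dots$, cut the current interval, of length $N_j$, at two independent uniform relative positions, ordered as $x_j<y_j$. Keep the piece containing $\alpha$. Set
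$$Z_\alpha=\sum_{j\ge0}N_j\,g(x_j,y_j),\qquad g(x,y)=1+y(2-x-y).$$
Let $F_\alpha$ be the distribution function of $Z_\alpha$. **All implied constants in this paper are absolute.**

**Proposition 1.** *We have $\mathbf E Z_\alpha=\frac{19}{12}\bigl(\frac32+h(\alpha)\bigr)$ and*
$$\mathbf E C_n^{(r)}=n\,\mathbf E Z_\alpha-\lambda_{n,r}+O(1).$$

The linear term is due to [14]. The next result sharpens the main theorem of [20].

**Theorem 1 (random rank).** *The distribution function $F$ of $C^*$ has a bounded, $\frac12$-Hölder density $f$. For all real $z$ and all integers $k$,*
$$\mathbf P(C_n\le nz)=F(z)+\frac{37}{5}\,\frac{\ln n}{n}\,f(z)+O\Bigl(\frac1n\Bigr),$$
$$n\,\mathbf P(C_n=k)=f(k/n)+O(n^{-1/24}).$$

The same precision holds for each individual rank.

**Theorem 2 (all ranks).** *The $F_\alpha$ have densities $f_\alpha$ that are bounded and $\frac12$-Hölder, uniformly in $\alpha\in[0,1]$. For all $1\le r\le n$, all real $z$ and all integers $k$,*
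$$\mathbf P(C_n^{(r)}\le nz)=F_\alpha(z)+\frac{\lambda_{n,r}}{n}f_\alpha(z)+O\Bigl(\frac1n\Bigr),\tag{1}$$
$$n\,\mathbf P(C_n^{(r)}=k)=f_\alpha(k/n)+O(n^{-1/24}).\tag{2}$$

Write $d_K$ for the Kolmogorov distance.

**Corollary 1.** *We have*
$$d_K\Bigl(\frac{C_n}n,C^*\Bigr)=\frac{37}5\|f\|_\infty\frac{\ln n}n+O\Bigl(\frac1n\Bigr),\qquad d_K\Bigl(\frac{C_n^{(r)}}n,Z_\alpha\Bigr)=\|f_\alpha\|_\infty\frac{\lambda_{n,r}}n+O\Bigl(\frac1n\Bigr).$$
*Both distances are $\Theta(\ln n/n)$. If each variable is centered at its mean, both become $\Theta(1/n)$. No continuous function approximates the distribution function of $C_n$ or $C_n^{(r)}$ uniformly to order $o(1/n)$.*

Finally, a footnote in [20] reports that Yaroslavskiy's algorithm loses to classic Quickselect at every rank for $n=200$ and $n=300$, and expects this to persist. It does.

**Proposition 2.** *For all $n\ge3$ and all $r$, the mean $\mathbf E C_n^{(r)}$ exceeds the mean for classic Quickselect (with $n-1$ comparisons per partitioning step) by at least $2/3$.*

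## 5. Organization

Section 6 fixes notation, and Section 7 analyzes one partitioning round. Section 8 treats arbitrary ranks: first the mean, then the limit distribution, the rate and the local limit law. Section 9 passes to a random rank, and Section 10 concludes. The proofs of Proposition 1 and of one technical lemma are in the appendices.

## 6. Preliminaries and Notation

We write $A\lesssim B$ for $A=O(B)$, and $\langle t\rangle=1+|t|$. The pair $(x,y)$ has density $2$ on $0<x<y<1$. Put
$$\Pi=x(y-x)(1-y),\qquad \sigma^2=(x+y)^2(1-y)^2+\Pi .$$
Then $1\le g\le2$ and $\Pi\le\sigma^2\le4(1-x)^2$.

A *state* is a pair $s=(a,b)$ of nonnegative reals, with size $N=a+b>0$ and shape $\alpha=a/N$. Its successor is
$$s'=\begin{cases}(a,\ N(x-\alpha))&\text{on }L=\{\alpha<x\},\\ (N(\alpha-x),\ N(y-\alpha))&\text{on }M=\{x<\alpha<y\},\\ (N(\alpha-y),\ b)&\text{on }R=\{y<\alpha\}.\end{cases}$$
Primes always refer to $s'$. The ratio $\rho=N'/N$ is one of the spacings $x$, $y-x$, $1-y$. Hence it has a bounded density, and $\mathbf E\rho^2\le\frac12$. On $M$ its density is at most $2\rho$, so
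$$\mathbf E[\rho^{-1};M]\le2.\tag{3}$$

Let $Z_s=NZ_\alpha$, so that $Z_s\overset{\mathcal D}=Ng+Z_{s'}$. Let $C_s$ be the cost of the algorithm when $\lfloor a\rfloor$ keys lie below the target and $\lfloor b\rfloor$ keys lie above it.

In the algorithm, too, the mean squared subproblem size is at most $n^2/2$. Minkowski's inequality therefore gives
$$\mathbf E Z_\alpha^3\lesssim1,\qquad \mathbf E C_s^2\lesssim\langle N\rangle^2.\tag{4}$$

For $\theta>0$, put $\psi_s(\theta)=\mathbf E e^{i\theta Z_s}$ and $\tau=\theta N$. We use three published tools.

**Van der Corput's lemma** [18, Ch. VIII, §1]. Let $w$ have supremum and total variation at most $A$ on an interval. If $|\phi''|\ge\gamma$ there, then $|\int we^{i\phi}|\lesssim A\gamma^{-1/2}$. If $\phi$ is linear with slope $\pm\gamma$, the bound is $A/\gamma$. Our amplitudes will be products of functions with boundedly many monotone pieces, so their variation is controlled by the suprema of the factors.

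**Normal coupling.** A hypergeometric variable $Y$ can be coupled with a standard normal $G$ so that
$$\|Y-\mathbf EY-\sqrt{\mathbf{Var}\,Y}\,G\|_2\lesssim1.\tag{5}$$
Indeed, $Y$ is distributed as a sum of independent Bernoulli variables [19]. For independent centered $X_i$ with total variance $v$, the squared $L_2$-Wasserstein distance between $\sum X_i$ and $\sqrt v\,G$ is $O(\sum\mathbf EX_i^4/v)$ [16, 3].

**Esseen's inequality** [15, Ch. V, Thm. 1]. For distribution functions $\Phi_1,\Phi_2$ with characteristic functions $\phi_1,\phi_2$,
$$\|\Phi_1-\Phi_2\|_\infty\lesssim\int_0^\pi|\phi_1-\phi_2|\frac{d\theta}\theta+\sup_z\bigl(\Phi_2(z+1)-\Phi_2(z)\bigr).\tag{6}$$

## 7. Analysis of One Partitioning Round

**Lemma 1.** *Fix $N,x,y$. Let $T$ be the cost of a round with given class sizes $I_1,I_2,I_3$ that differ by $O(1)$ from $Nx$, $N(y-x)$, $N(1-y)$.*

*(a) There is a coupling with a standard normal $G$ such that $\|T-Ng-\sqrt N\sigma G\|_2\lesssim1$.*

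*(b) For $0<\theta\le\pi$, we have $|\mathbf Ee^{i\theta T}|\lesssim(\theta^2N\Pi)^{-1}$.*

*(c) $\sum_k|\mathbf P(T=k+1)-\mathbf P(T=k)|\lesssim(N\Pi)^{-1/2}$.*

*Proof.* Write the classes, in order of classification, as a word of length $\nu=n-2$ over $\{1,2,3\}$. Let $Y$ count the adjacent pairs $31$ and $32$, and let $Y_1$ count the pairs $31$. By Section 3,
$$T=n-1+I_2+Y+Y_1+3\cdot\mathbf 1_{\{\text{last letter is }3\}}.$$
This is the decomposition in [20, Lemma 2]. We need the joint law of its terms.

(a) Changing the three numbers $Nx$, $N(y-x)$, $N(1-y)$ by $O(1)$ changes $Ng$ and $N\sigma^2$, and hence $\sqrt N\sigma$, by $O(1)$. So we may take $N=\nu$, $x=I_1/\nu$ and $y=k/\nu$, where $k=I_1+I_2$. The cases $k\le1$ and $I_3=0$ are trivial.

The $3$'s can be placed in $\binom kj\binom{I_3}j$ ways with $Y=j$. Thus $Y$ is hypergeometric, with mean $\nu y(1-y)$ and variance $\nu^2y^2(1-y)^2/(\nu-1)$.

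Given $Y$, the count $Y_1$ is hypergeometric with mean $\xi Y$ and variance $\xi(1-\xi)u(Y)+O(1)$, where $\xi=x/y$ and $u(j)=j(k-j)/k$. The function $u$ is $1$-Lipschitz, and $u(\mathbf EY)=\nu y^2(1-y)$. Therefore
$$\mathbf E\Bigl(\sqrt{u(Y)}-\sqrt{u(\mathbf EY)}\Bigr)^2\le\frac{\mathbf{Var}\,Y}{u(\mathbf EY)}\lesssim1 .$$
Apply (5) to $Y$ and then conditionally to $Y_1$. This gives independent standard normals $G_1,G_2$ such that, up to an error bounded in $L_2$,
$$T=\nu g+\sqrt\nu\,\bigl((x+y)(1-y)G_1+\sqrt\Pi\,G_2\bigr).$$

(b), (c) We may assume that $N\Pi$ is large. Cut the word into disjoint blocks of three letters, and let $J$ count the blocks $312$ and $321$. Each block has one of these forms with probability
$$p=\frac{2I_1I_2I_3}{\nu(\nu-1)(\nu-2)}.$$
Two given blocks both do with probability at most $p^2(1+O(1/\nu))$. Hence $\mathbf EJ\asymp N\Pi$ and $\mathbf{Var}\,J\lesssim\mathbf EJ$, so $\mathbf P(J<\frac12\mathbf EJ)\lesssim(N\Pi)^{-1}$.

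Replacing a block $321$ by $312$ increases $T$ by exactly one. Given the word up to such replacements, $T$ is thus a constant plus a $\mathrm{Bin}(J,\frac12)$ variable. The quantities in (b) and (c) are then at most $\mathbf E|\cos(\theta/2)|^J$ and $O(\mathbf E\langle J\rangle^{-1/2})$, respectively. Both claims follow. ∎

We now attach the true cost of a round to continuous pivots. Given $s$, let $n=\lfloor a\rfloor+\lfloor b\rfloor+1$ and $r=\lfloor a\rfloor+1$. Assign to a point $\xi\in(0,1)$ the rank
$$r+\operatorname{sgn}(\xi-\alpha)\bigl(\lfloor N|\xi-\alpha|\rfloor+1\bigr).$$
Call $(x,y)$ *regular* if its two ranks are distinct and lie in $\{1,\dots,n\}$. In that case, let $T$ have the law of the cost of a round with these pivot ranks. Otherwise, let $T=Ng+\sqrt N\sigma G$. Given $(x,y)$, Lemma 1(a) and (b) hold in both cases.

For a family $X=(X_s)$ of random variables, define
$$(\mathcal KX)_s=T+X_{s'},$$
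where $X_{s'}$ is conditionally independent of $(T,G)$ given $(x,y)$.

Each pair of ranks avoiding $r$ has probability $2/N^2$ here, and probability $1/\binom n2$ in the algorithm. It leaves the subproblem $(\lfloor a'\rfloor,\lfloor b'\rfloor)$. Consequently:

> **(R)** The laws of $C_s$ and $(\mathcal KC)_s$ are mixtures whose mixing distributions differ by $O(1/\langle N\rangle)$ in total variation. Every component has second moment $O(\langle N\rangle^2)$.

## 8. Analysis of Yaroslavskiy's Algorithm for Arbitrary Ranks

### 8.1 Mean

Proposition 1 is proved in Appendix A. We use it to match means. Define
$$\delta(s)=\mathbf EC_s-\mathbf EZ_s,\qquad U_s=Z_s+\delta(s).$$
Since $\mathbf EZ_s=\frac{19}{12}(\frac32N+N\ln N-a\ln a-b\ln b)$, Proposition 1 gives
$$\delta(s)=-\tfrac{37}5\ln\langle N\rangle+c(a)\ln\frac{\langle N\rangle}{\langle a\rangle}+c(b)\ln\frac{\langle N\rangle}{\langle b\rangle}+O(1),\tag{7}$$
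where $c(a)=\frac{27}5-\frac{19}{12}(a-\lfloor a\rfloor)$.

Put $\ell=1+\bigl|\ln|x-\alpha|\bigr|+\bigl|\ln|y-\alpha|\bigr|$. Each moment of $\ell$ is bounded uniformly in $\alpha$. In a step $s\to s'$, at least one coordinate decreases, and any coordinate that does becomes $N|x-\alpha|$ or $N|y-\alpha|$. Thus (7) implies $|\delta(s')-\delta(s)|\lesssim\ell$. Together with Lemma 1(a), this yields
$$(\mathcal KU)_s=\delta(s)+Ng+Z_{s'}+\sqrt N\sigma G+\mathcal E,\qquad \mathbf E[\mathcal E^2\mid x,y]\lesssim\ell^2.\tag{8}$$
Given $(x,y)$, the pair $(G,\mathcal E)$ is independent of $Z_{s'}$.

*Proof of Proposition 2.* Give the keys random priorities, and let classic Quickselect always use the remaining key of highest priority as its pivot. Consider the two keys of highest priority. Once the first has been used, and the second too if it survives, we are left with the same subproblem as after a dual-pivot round with these two keys. The two means therefore satisfy the same recurrence with different tolls, and they agree for $n\le2$.

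The second pivot is compared with a given third key exactly when both lie on the target's side of the first pivot. The classic toll is hence
$$n-1+\frac{n-2}3\left(2-\frac{\binom r3+\binom{n+1-r}3}{\binom n3}\right)\le\frac{19}{12}n-\frac{13}6+\frac1{4n},$$
by convexity of $\binom t3$ for $t\ge1$. The toll $\mathbf ET_n$ exceeds this by at least $\frac34-\frac1{4n}\ge\frac23$. Induction finishes the proof. ∎

### 8.2 Limit Distribution

On $L$ and on $R$, one pivot does not affect $s'$, and integrating over it produces cancellation. On $M$, both pivots are determined by $s'$. There we take a second round before integrating.

For a monotone $w:[0,4]\to[0,4]$ and a function $u$ of the state, put
$$K^wu(s)=\mathbf E\bigl[w(\sigma^2)e^{i\theta Ng}u(s')\bigr].$$
The weight $w$ may depend on $\theta$ and $N$. A subscript $L$, $M$ or $R$ restricts the expectation to that event.

**Lemma 2.** *Suppose $|u|\le\Psi(\theta\tilde N)$ on all states of size $\tilde N\le N$. For any two such weights $w,\tilde w$,*
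$$|K_L^wu(s)|+|K_R^wu(s)|\lesssim\tau^{-1/2}\int_0^1\Psi(\tau t)\,dt,$$
$$|K^w_MK^{\tilde w}u(s)|\lesssim\tau^{-1/2}\int_0^1t^{1/2}\,\Psi(\tau t)\,dt .$$

*Proof.* Rescale so that $N=1$ and $\theta=\tau$. On $L$, the state $s'$ depends only on $x$. Since $g_{yy}=-2$, the integral over $y$ is $O(\tau^{-1/2})$. On $R$, the state depends only on $y$. Since $g_x=-y$, the integral over $x$ is $O(\min\{y,1/(\tau y)\})=O(\tau^{-1/2})$. This proves the first bound.

For the second bound, let $s''=(a'',b'')$ be the state after two rounds, and let $t$ be its size. On $M$, the pair $(N',a')$ has density $2$.

If the second round is of type $L$, the preceding argument bounds its contribution at $s'$ by a constant times
$$(\tau N')^{-1/2}N'^{-1}\int_{a'}^{N'}\Psi(\tau t)\,dt .$$
Integrating over $a'<t$ gives a factor $t$. Type $R$ is the same, with $b'$ in place of $a'$.

If the second round is of type $M$, then $s''$ has conditional density $2/N'^2$. Fix $N'$ and $s''$, and integrate over the interval of admissible $a'$. Varying $a'$ translates both relative pivot positions of each round, at speed $1$ in the first round and $1/N'$ in the second. The second derivative of $g$ in direction $(1,1)$ is $-4$. The total phase therefore has second derivative $-4\tau(1+1/N')$, and the integral is $O((N'/\tau)^{1/2})$. Integrating over the states $s''$ of size $t$ again gives a factor at most $t$.

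All three cases are thus bounded by a constant times
$$\int_0^1t\,\Psi(\tau t)\int_t^1\tau^{-1/2}N'^{-3/2}\,dN'\,dt ,$$
which gives the claim. ∎

**Lemma 3.** *We have $|\psi_s(\theta)|\lesssim\langle\tau\rangle^{-3/2}$. The densities $f_\alpha$ exist, are uniformly $\frac12$-Hölder, and satisfy $f_\alpha(z)\lesssim1/\langle z\rangle$.*

*Proof.* With weight $1$, we have $\psi=K^1\psi=(K^1_L+K^1_R+K^1_MK^1)\psi$. Starting from $|\psi|\le1$, Lemma 2 gives the decay exponent $\frac12$, and then $1$. Weakening $1$ to $\frac34$, we next obtain $\frac54$, and finally $\frac32$.

Fourier inversion gives boundedness and Hölder continuity. In particular, $f_\alpha\ge\frac12f_\alpha(z)$ on an interval of length $\gtrsim f_\alpha(z)^2$ to the right of $z$. So $f_\alpha(z)^3\lesssim\mathbf P(Z_\alpha\ge z)\lesssim z^{-3}$ for $z>0$, by (4). ∎

The next lemma says that the Gaussian term in (8) has only a second-order effect. It is proved in Appendix B.

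**Lemma 4.** *Let $\sigma$ be evaluated at the first pair of pivots of $Z_\alpha$, and let $G$ be an independent standard normal. For $\varepsilon>0$ and $t\ge1$,*
$$d_K(Z_\alpha+\varepsilon\sigma G,\,Z_\alpha)\lesssim\varepsilon^2,\qquad\bigl|\mathbf Ee^{it(Z_\alpha+\varepsilon\sigma G)}-\mathbf Ee^{itZ_\alpha}\bigr|\lesssim\varepsilon^2t^{1/4}.$$

### 8.3 Rate of Convergence

Fix $0<\theta\le\pi$. Let $\varphi(s)$ and $\chi(s)$ be the characteristic functions of $C_s$ and $U_s$ at $\theta$, and put $Ku(s)=\mathbf E[e^{i\theta T}u(s')]$. The difference $D=\varphi-\chi$ satisfies
$$D=KD+e,\qquad e=(\varphi-K\varphi)+(K\chi-\chi).\tag{9}$$
We first bound the error made in one round.

**Lemma 5.** *For every state $s$:*

*(a) $d_K(C_s,(\mathcal KC)_s)+d_K(U_s,(\mathcal KU)_s)\lesssim1/N$;*

*(b) $|e(s)|\lesssim\theta^2\langle N\rangle$;*

*(c) $|e(s)|\lesssim\theta\langle\tau\rangle^{-3/4}$.*

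*Proof.* (a) We may assume $N\ge1$. The first distance is covered by (R). For the second, Lemma 4 with $\varepsilon=N^{-1/2}$ handles the Gaussian term in (8). It remains to show that deleting $\mathcal E$ changes the distribution function by $O(1/N)$. We evaluate it at $\delta(s)+z$ and discard the event $N'<1$, which has probability $O(1/N)$.

By Lemma 3, the density of $Z_{s'}$ at $\xi$ is $O(1/(N'+|\xi|))$. Put $Y=\sqrt N\sigma|G|+|\mathcal E|$. For $\xi$ within distance $Y$ of $z-Ng$,
$$\frac{N'}{N'+|\xi|}\le\min\Bigl\{1,\frac{N'+Y}{|z-Ng|}\Bigr\}\le\Bigl(\frac{N'+Y}{|z-Ng|}\Bigr)^{1/4}.$$
Also, $N'\ge1$ implies $N'+\sqrt N\le2N\rho^{1/2}$. By (8) and the conditional Hölder inequality, the change is at most a constant times
$$\mathbf E\Bigl[\frac{|\mathcal E|}{N'}\Bigl(\frac{N'+Y}{|z-Ng|}\Bigr)^{1/4};\,N'\ge1\Bigr]\lesssim\frac1N\,\mathbf E\bigl[\ell^{5/4}\rho^{-7/8}|z/N-g|^{-1/4}\bigr].$$

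On a line where $x$ or $y-x$ is constant, $g$ is quadratic with leading coefficient $-1$ or $-2$. On a line where $y$ is constant, it has slope $-y$ on an interval of length $y$. The integral of $|z/N-g|^{-9/32}$ along each such line is therefore bounded. Hence $\rho^{-7/8}|z/N-g|^{-1/4}$ is bounded in $L_{9/8}$, and Hölder's inequality bounds the last expectation.

(b) Since $\mathbf EC_s=\mathbf EU_s$ for all $s$, the constant and linear terms in $e$ cancel. We may thus replace $e^{i\xi}$ by $\omega(\xi)=e^{i\xi}-1-i\xi$ in all four of its terms. This function satisfies $|\omega(\xi)|\le\xi^2$, $|\omega'(\xi)|\le|\xi|$ and $|\omega''|\le1$.

The first difference is now $O(\theta^2\langle N\rangle)$ by (R). For the second, (8) reads $(\mathcal KU)_s=U_s+\Delta$ with $\Delta=\sqrt N\sigma G+\mathcal E$. Given $(x,y)$, the variable $\Delta$ is independent of $U_s$ and has mean $O(\ell)$. Taylor's formula gives the bound
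$$O\bigl(\theta^2(\mathbf E[\ell\,|U_s|]+\mathbf E\Delta^2)\bigr)=O(\theta^2\langle N\rangle).$$

(c) For $\tau\le1$, this follows from (b). Let $\tau>1$. By (R), $|\varphi-K\varphi|\lesssim1/N=\theta/\tau$. Deleting $\mathcal E$ in (8) changes the characteristic function by at most
$$\theta\,\mathbf E\bigl[|\mathcal E|\,|\psi_{s'}|\bigr]\lesssim\theta\,\mathbf E[\ell\,(\tau\rho)^{-3/4}]\lesssim\theta\tau^{-3/4}.$$
By Lemma 4, deleting the Gaussian term then costs $O(\tau^{1/4}/N)=O(\theta\tau^{-3/4})$. ∎

Summing the errors in (a) over all rounds would give only $O(1)$. We use the first rounds to smooth the errors of the later ones. Define
$$B=K_L+K_R+K_MK .$$
This operator performs one round, followed by a second if the first was of type $M$.

**Lemma 6.** *If $|u|\le\langle\theta\tilde N\rangle^{-3/4}$ on all states of size $\tilde N\le N$, then*
$$|Bu(s)|\lesssim\min\{1,\ \tau^{-5/4}+\theta^{1/3}\tau^{-1}\}.$$

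*Proof.* The bound $1$ is trivial. Let $\tilde K=K^w$ with $w(\sigma^2)=e^{-\theta^2N\sigma^2/2}$. If $K$ is replaced by $\tilde K$ throughout $B$, Lemma 2 gives $O(\tau^{-5/4})$. We estimate the cost of this replacement.

By Lemma 1(a) and (b),
$$\bigl|\mathbf E[e^{i\theta T}\mid x,y]-e^{i\theta Ng-\theta^2N\sigma^2/2}\bigr|\lesssim\min\Bigl\{\theta,\frac1{\theta^2N\Pi}\Bigr\}\le\theta^{1/3}(\tau\Pi)^{-1/3}.$$
The integral of $\Pi^{-1/3}$ along a line on which a given spacing equals $t$ is $O(t^{-1/3})$. Since $\frac13+\frac34>1$,
$$|(K-\tilde K)u(s)|\lesssim\theta^{1/3}\int_0^1(\tau t)^{-1/3}\langle\tau t\rangle^{-3/4}dt\lesssim\frac{\theta^{1/3}}\tau .\tag{10}$$
The same bound holds on each of $L$, $M$ and $R$.

Finally,
$$K_MK-\tilde K_M\tilde K=K_M(K-\tilde K)+(K_M-\tilde K_M)\tilde K.$$
For the first term, use (10) at $s'$ and then (3). For the second, apply (10) to $\tilde Ku$, which satisfies the hypothesis on $u$ up to a constant factor. ∎

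**Lemma 7.** *For every state $s$, we have $d_K(C_s,U_s)\lesssim1/N$.*

*Proof.* In the first two steps, $\theta$ is fixed and suprema run over the states below an arbitrary size bound. They are finite because $|D|\le2$.

*Step 1: $|D(s)|\lesssim\theta^2\langle N\rangle$.* For $N\le4$, this follows from the equality of means and (4). For $N>4$, we have $\mathbf E\langle N'\rangle\le\frac45\langle N\rangle$, since $\mathbf E\rho<\frac34$. By (9) and Lemma 5(b), the supremum $S_1$ of $|D|/(\theta^2\langle N\rangle)$ satisfies $S_1\le\frac45S_1+O(1)$.

*Step 2: $|D(s)|\lesssim\theta\langle\tau\rangle^{-3/4}$.* Let $S_2$ be the supremum of $|D|\langle\tau\rangle^{3/4}/\theta$, and let $\tau_0\ge1$. By Step 1, the states with $\tau\le\tau_0$ contribute $O(\tau_0)$. For the others, rewrite (9) as
$$D=BD+e+K_Me .$$
Lemmas 5(c) and 6 give $S_2\le O(\tau_0)+O(\tau_0^{-1/4})S_2$. Choosing $\tau_0$ to be a large absolute constant yields $S_2\lesssim1$.

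*Step 3.* Let $(\mathcal BX)_s$ be the cost of the one or two rounds described by $B$, plus $X$ at the state reached. By Lemma 5(a) and (3), for $X=C$ and for $X=U$,
$$d_K(X_s,(\mathcal BX)_s)\lesssim\frac1N+\mathbf E\Bigl[\frac1{N'};M\Bigr]\lesssim\frac1N .$$
The density of $U_s$ is $O(1/N)$, so $(\mathcal BU)_s$ gives mass $O(1/N)$ to every unit interval. The characteristic functions of $(\mathcal BC)_s$ and $(\mathcal BU)_s$ differ by $BD(s)$. Step 2, Lemma 6 and (6) now give
$$d_K\bigl((\mathcal BC)_s,(\mathcal BU)_s\bigr)\lesssim\frac1N+\int_0^\pi\Bigl(\langle\theta N\rangle^{-5/4}+\frac{\theta^{-2/3}}N\Bigr)d\theta\lesssim\frac1N .$$
The triangle inequality completes the proof. ∎

*Proof of (1).* Take $s=(r-1,n-r)$. Lemma 7 and Proposition 1 give
$$\mathbf P(C_n^{(r)}\le nz)=F_\alpha\Bigl(\frac n{n-1}\Bigl(z+\frac{\lambda_{n,r}}n\Bigr)\Bigr)+O\Bigl(\frac1n\Bigr).$$
Since $f_\alpha(z)\lesssim1/\langle z\rangle$, dropping the factor $n/(n-1)$ costs $O(1/n)$. Thus
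$$\mathbf P(C_n^{(r)}\le nz)=F_\alpha(z+\lambda_{n,r}/n)+O(1/n).\tag{11}$$
By the Hölder continuity of $f_\alpha$, linearizing at $z$ costs $O((\ln n/n)^{3/2})$. ∎

### 8.4 Local Limit Law

Let $p_k=\mathbf P(C_n^{(r)}=k)$. By (11), $p_k\lesssim1/n$ for all $n$, $r$ and $k$. We claim that
$$|p_{k+1}-p_k|\lesssim n^{-13/12}.\tag{12}$$
Condition on the pivot ranks $P<Q$, and use Lemma 1 with $N=n+1$, $x=P/N$ and $y=Q/N$. Let $n'$ be the size of the subproblem, with $n'=0$ if the search stops.

Suppose first that $n'>n^{1/6}$. Lemma 1(c) and the bound on the atoms of the recursive cost show that the conditional difference is $O((N\Pi)^{-1/2}/n')$. Since $\sum_{0<i<m}(i(m-i))^{-1/2}\lesssim1$, these pairs contribute
$$O\Bigl(\frac1n\sum_{j>n^{1/6}}j^{-3/2}\Bigr)=O(n^{-13/12}).$$

The remaining pairs lie on $O(n^{1/6})$ lines on which $P$, $Q$ or $Q-P$ is constant. For such a pair, Chebyshev's inequality bounds the conditional probability of the value $k$ by $O(\min\{1,n/(k-Ng)^2\})$. By the form of $g$ on these lines (see the proof of Lemma 5(a)), each line has $O(\sqrt{nd})$ points with $|k-Ng|\le d$, for $d\ge1$. Summing over $d=2^j\sqrt n$ gives $O(n^{3/4})$ per line. These pairs therefore contribute $O(n^{1/6+3/4-2})=O(n^{-13/12})$ to each $p_k$. This proves (12).

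Now let $m=\lceil n^{1/24}\rceil$. By (12), (11) and Lemma 3,
$$np_k=\frac nm\,\mathbf P(k<C_n^{(r)}\le k+m)+O(mn^{-1/12})=f_\alpha(k/n)+O\bigl(m^{-1}+mn^{-1/12}\bigr).$$
This is (2), and Theorem 2 is proved. ∎

## 9. Analysis of Yaroslavskiy's Algorithm for a Random Rank

*Proof of Theorem 1.* Let $V$ be uniform on $(0,1)$, and take $s=(nV,n(1-V))$. Then $C_s$ has the law of $C_n$. By (7),
$$\delta(s)=-\tfrac{37}5\ln n+O\bigl(1+|\ln V|+|\ln(1-V)|\bigr).$$
The error term is integrable, and the $f_\alpha$ are uniformly bounded. Averaging Lemma 7 over $V$ thus gives
$$\mathbf P(C_n\le nz)=\int_0^1F_\alpha\Bigl(z+\frac{37\ln n}{5n}\Bigr)d\alpha+O\Bigl(\frac1n\Bigr).\tag{13}$$
Letting $n\to\infty$ identifies $F=\int_0^1F_\alpha\,d\alpha$. So $f=\int_0^1f_\alpha\,d\alpha$ is bounded and $\frac12$-Hölder, and linearizing (13) gives the expansion.

The bound (12) survives averaging over $r$. The local statement therefore follows from (13) as in Section 8.4. ∎

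*Proof of Corollary 1.* The two formulas follow by taking suprema in Theorems 1 and 2. The limits have bounded means, so $\|f\|_\infty$ and $\|f_\alpha\|_\infty$ are bounded away from zero.

By Proposition 1 and its average over $r$, the shifts in (11) and (13) equal the differences of the means up to $O(1/n)$. This gives the upper bound after centering.

By Markov's inequality, half of the mass of $C_n$ or $C_n^{(r)}$ lies on $O(n)$ integers. Some atom therefore has mass $\gtrsim1/n$, which gives the lower bounds. ∎

## 10. Conclusion

The dominant error in the limit laws of [20] is a deterministic shift by a logarithmic number of comparisons. Once this shift is removed, the error is of the same order as the largest atom. The table summarizes the Kolmogorov distances.

| Rank | Distance to the limit, up to $O(1/n)$ | After centering |
|---|---|---|
| Random | $\frac{37}5\lVert f\rVert_\infty\ln n/n$ | $\Theta(1/n)$ |
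| Minimum | $2\lVert f_0\rVert_\infty\ln n/n$ | $\Theta(1/n)$ |
| Maximum | $2\lVert f_1\rVert_\infty\ln n/n$ | $\Theta(1/n)$ |
| Any $r$ | $\lVert f_\alpha\rVert_\infty\lambda_{n,r}/n$ | $\Theta(1/n)$ |

We do not claim that the exponent $1/24$ in the local limit theorem is optimal.

## Appendix A. Proof of Proposition 1

**The linear term.** Put $i=r-1$, $j=n-r$ and $m=i+j$. Let $\mathcal P$ denote expectation over the next subproblem, with value $0$ if the search stops. Let $\Sigma_1$ and $\Sigma_2$ denote summation over $0\le i'<i$ and over $0\le j'<j$. Counting pivot pairs gives
$$\tbinom n2\mathcal P=\Sigma:=\Sigma_1^2+\Sigma_1\Sigma_2+\Sigma_2^2 .$$
Let $H_i$ be the harmonic numbers. The functions $u_k(i)=\binom ik(H_i-H_k)$ satisfy $\Sigma_1u_k=u_{k+1}$. Hence
$$\Sigma[u_1(i)]=u_3(i)+j\,u_2(i)+\tbinom j2u_1(i),$$
$$\Sigma[u_1(m)]=3u_3(m)-2u_3(i)-2u_3(j)-j\,u_2(i)-i\,u_2(j).$$
For $W=mH_m-iH_i-jH_j$ and $m\ge2$, we obtain
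$$\Sigma W=\tbinom{m-1}2W-\tfrac34ij(m-2),\qquad\Sigma m=\tbinom m3+\tfrac12ij(m-2).$$
So $V=W+\frac32m$ satisfies
$$\mathcal PV=\frac{(n-2)(n-3)}{n(n-1)}\,(V-m).\tag{14}$$

We have $V=m(\frac32+h(\alpha))+O(1)$. Divide (14) by $n$ and pass to the limit in the Riemann sums. This gives
$$\mathbf E\bigl[N'(\tfrac32+h(\alpha'))\bigr]=N(\tfrac32+h(\alpha))-N .$$
Telescoping, together with $\mathbf Eg=\frac{19}{12}$, yields the formula for $\mathbf EZ_\alpha$.

Equation (14) also gives $V-\mathcal PV=n+1+4h(\alpha)+O(1/n)$. The remainder $A=\frac{19}{12}V-\mathbf EC_n^{(r)}$ therefore satisfies
$$A-\mathcal PA=3+\tfrac{19}3h(\alpha)+O(1/n).\tag{15}$$

**The logarithmic term.** For $s=(\alpha,\beta)$ with $\beta=1-\alpha$,
$$\tfrac12\mathbf Eu(s')=\int_\alpha^1(1-t)\,u(\alpha,t-\alpha)\,dt+\int_\beta^1(1-t)\,u(t-\beta,\beta)\,dt+\int_0^\alpha\!\!\int_0^\beta u(a,b)\,db\,da .$$
Write $p=\alpha\beta$, $p'=\alpha'(1-\alpha')$ and $q=\alpha^2\ln\alpha+\beta^2\ln\beta$. Elementary integration gives
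$$\mathbf E\ln(a'b')=\ln p-\tfrac32-p,\qquad\mathbf E\ln N'=2h-\tfrac32-2p,$$
$$\mathbf Ep'=2h-3q-9p,\qquad\mathbf Ep'^2=2q+\tfrac83p+p^2 .$$
It follows that, for states of any size with $a,b>0$, the function
$$\Lambda(s)=\tfrac{27}5\ln(ab)-\tfrac{17}5\ln N+\tfrac7{30}\bigl(p+\tfrac32p^2\bigr)$$
satisfies $\Lambda(s)-\mathbf E\Lambda(s')=3+\frac{19}3h(\alpha)$.

Take $s=(i+1,j+1)$ and round the coordinates of $s'$ up. As in Section 7, this reproduces the discrete successor $(i'+1,j'+1)$ up to total variation $O(1/n)$. On these lattice points, $|\Lambda|\lesssim\ln n$.

Also, $|\partial_a\Lambda|\lesssim1/a$ and $|\partial_b\Lambda|\lesssim1/b$, and a coordinate that changes has density $O(1/n)$. So rounding changes $\mathbf E\Lambda(s')$ by $O(\ln n/n)$. Replacing $h((i+1)/(n+1))$ by $h(i/m)$ costs the same order.

Comparing with (15), we find that $A-\Lambda(i+1,j+1)$ solves the recurrence with toll $O(\ln n/n)$. In each round, the size drops by a factor $4/5$ with probability bounded away from zero, since its mean square at least halves. The algorithm thus spends $O(1)$ expected rounds in each size range $[(5/4)^k,(5/4)^{k+1})$, and these tolls have bounded expected sum. Hence
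$$A=\Lambda(i+1,j+1)+O(1)=\lambda_{n,r}+O(1).\qquad∎$$

## Appendix B. Proof of Lemma 4

### B.1 The leading term of the characteristic function

We first show that, for $\tau\ge1$,
$$\psi_s(\theta)=\gamma(a,\theta)\,N^{-3/2}e^{2i\theta N}+O(\tau^{-7/4}),\qquad|\gamma(a,\theta)|\lesssim\theta^{-3/2}.\tag{16}$$
What matters is that $\gamma$ does not depend on $b$. With $c_0=\int_0^\infty e^{-i\xi^2}d\xi$, define
$$\gamma(a,\theta)=2c_0\,\theta^{-1/2}\int_a^\infty e^{-i\theta\xi}\,\psi_{(a,\xi-a)}(\theta)\,d\xi .$$
Lemma 3 gives the bound on $\gamma$. By scaling, it suffices to prove (16) for $N=1$.

Lemma 2 with $\Psi(t)=O(t^{-5/4})$ gives, for any weight $w$,
$$|K_M^w\psi|=|K^w_MK^1\psi|\lesssim\tau^{-7/4}.\tag{17}$$
The event $R$ contributes at most a constant times
$$\int_0^1\min\{y,(\tau y)^{-1}\}\,\langle\tau(1-y)\rangle^{-3/2}dy\lesssim\tau^{-2}.$$
On $L$, put $v=1-y$, so that $g=2-x+x^2/4-(v-x/2)^2$. Then
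$$\int_x^1e^{i\tau g}\,dy=c_0\,\tau^{-1/2}e^{i\tau(2-x)}+O\bigl(\min\{x+\tau^{-1},\tau^{-1/2}\}\bigr).$$
For $x\le\frac12\tau^{-1/2}$, this follows by replacing the range of $v-x/2$ with $(0,\infty)$ and dropping $x^2/4$. For larger $x$, both sides are $O(\tau^{-1/2})$.

Integrated against $\langle\tau x\rangle^{-3/2}$, the error is $O(\tau^{-7/4})$. Extending the $x$-integral of the main term to infinity costs $O(\tau^{-2})$. This proves (16).

### B.2 The two outer subproblems

Take $N=1$ and $\theta=t\ge1$. Put
$$\kappa=\varepsilon^2t^2/2,\qquad w=(1-e^{-\kappa\sigma^2})/\kappa\le\sigma^2 .$$
On each event $E\in\{L,M,R\}$, adding $\varepsilon\sigma G$ changes the Fourier transform by $-\kappa K_E^w\psi$. We claim that, uniformly in $\kappa$,
$$|K_L^w\psi|+|K_R^w\psi|\lesssim t^{-17/8}.\tag{18}$$

On $R$, we have $w\lesssim y(1-y)$, so the $x$-integral is $O((1-y)/t)$. Lemma 3 then gives $|K^w_R\psi|\lesssim t^{-5/2}$.

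On $L$, let $J(x)=\int_x^1we^{itg}\,dy$. We show that
$$|J(x)|\lesssim xt^{-1/2}+t^{-3/2}.\tag{19}$$
For $x\ge\frac14$, this is van der Corput's lemma. Let $x<\frac14$ and $v=1-y$. Then $\sigma^2\lesssim v(v+x)$ and $|\partial_v\sigma^2|\lesssim v+x$. The range $v\le x$ contributes $O(x^2t^{-1/2})$.

On $x\le v\le1-x$, we have $|g_v|=2v-x\ge v$, and we integrate by parts. At both endpoints $w\lesssim x^2$, so the boundary terms are $O(x/t)$. What remains is $t^{-1}$ times an oscillatory integral with amplitude
$$\partial_v\Bigl(\frac w{g_v}\Bigr)=e^{-\kappa\sigma^2}\,\frac{\partial_v\sigma^2}{g_v}+2\,\frac w{\sigma^2}\,\frac{\sigma^2}{g_v^2}.$$
Each of the four factors is bounded. Each is either a rational function of bounded degree or a monotone function of $\sigma^2$. So the amplitude has bounded variation, and this part is $O(t^{-3/2})$. This proves (19).

Now split
$$K_L^w\psi=2\int_\alpha^1J(x)\,\psi_{(\alpha,x-\alpha)}(t)\,dx$$
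at $x_0=t^{-1/4}$. By (19) and Lemma 3, the range $x<x_0$ contributes $O(t^{-2}x_0^{1/2}+t^{-5/2})=O(t^{-17/8})$.

For $x\ge x_0$, insert (16). Its error term contributes $O(t^{-9/4})$, by (19). Its main term contributes
$$2\gamma(\alpha,t)\iint_{\max\{\alpha,x_0\}<x<y<1}w\,x^{-3/2}e^{it(g+2x)}\,dx\,dy .$$
The phase is linear in $x$ with slope $t(2-y)\ge t$. This expression is therefore $O(t^{-3/2}x_0^{-3/2}t^{-1})=O(t^{-17/8})$, and (18) follows.

The second claim of the lemma follows from (17) and (18). Moreover, by Fourier inversion, the change of the distribution function on $L\cup R$ is at most a constant times
$$\varepsilon^2\int_0^\infty t\,\langle t\rangle^{-17/8}dt\lesssim\varepsilon^2 .$$

### B.3 The middle subproblem

Here (17) is too weak for inversion, and we use scaling instead. Let $\Phi_\eta$ be the distribution function of $\varepsilon\sqrt\eta\,G$. It satisfies $\partial_\eta\Phi_\eta=\frac12\varepsilon^2\Phi_\eta''$ and is monotone in $\eta$ at each point. By Fubini's theorem, the change of the distribution function at $z$ on $M$ is
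$$\frac{\varepsilon^2}2\int_0^4\mathbf E\bigl[\Phi_\eta''(z-Z_\alpha);\,M,\ \sigma^2>\eta\bigr]\,d\eta .\tag{20}$$

Write $x=\alpha-\beta\rho$ and $y=\alpha+(1-\beta)\rho$ with $0<\beta<1$. Then $dx\,dy=\rho\,d\rho\,d\beta$, and
$$Z_\alpha=\zeta(\rho):=g+\rho W,$$
where, given $\beta$, the variable $W\ge1$ has law $F_\beta$ and is independent of $\rho$. For fixed $\beta$ and $W$, we have $|\zeta''|\le4$ and
$$\zeta'=W+\beta y+(1-\beta)(2-x-2y)\ge\beta+(1-\beta)(1-x)\ge\max\{\beta,1-x\}.$$
In particular, $\zeta'\ge\rho$. On $\{\sigma^2>\eta\}$, also $\zeta'\ge\mu:=\max\{\beta,\sqrt\eta/2\}$.

For fixed $\beta$ and $\eta$, the admissible values of $\rho$ form at most three intervals, because $\sigma^2$ has degree at most four in $\rho$. On each of them,
$$\int\Phi_\eta''(z-\zeta)\,\rho\,d\rho=\Bigl[-\Phi_\eta'(z-\zeta)\frac\rho{\zeta'}\Bigr]+\int\Phi_\eta'(z-\zeta)\Bigl(\frac\rho{\zeta'}\Bigr)'d\rho .$$
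The endpoints do not depend on $W$, and $\Phi'_\eta$ is a probability density. Averaging over $W$ therefore bounds each boundary term by $\|f_\beta\|_\infty/\mu$.

In the last integral, $|(\rho/\zeta')'|\le5/\zeta'\le5\zeta'/\mu^2$. Substituting $\zeta$ for $\rho$ bounds that integral by $5/\mu^2$.

The expectation in (20) is thus $O\bigl(\int_0^1\mu^{-2}\,d\beta\bigr)=O(\eta^{-1/2})$. Hence (20) is $O(\varepsilon^2)$, which completes the proof. ∎
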